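\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\one}{\mathbf{1}}

\title[Rotor Walk on Periodic Lattices]{Local-to-Global Principles for Rotor Walk on Periodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study rotor walk on $\Z^d$, $d\ge2$, when the rotors repeat periodically in space outside a finite set.
We show that a polynomial-time test on a single period decides between two behaviors.
Either the walk is recurrent, and its range stays within bounded distance of a growing rational polytope, or each of the walkers released in turn from the origin escapes along an eventually periodic path.
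In the second case the number of escapes is asymptotically the largest that any rotor configuration allows.
For rotors that all point the same way, this answers a question of Florescu, Ganguly, Levine and Peres.
We also show that reversing every rotor sequence preserves recurrence and reflects the polytope.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

A rotor walk leaves each vertex of a graph along a prescribed periodic sequence of edges.
Giacaglia, Levine, Propp and Zayas-Palmer \cite{GLPZ} proved that on a finite graph this local periodicity forces the sequence of targets hit by the walk to be periodic, and that reversing the local sequences reverses the global one.
On an infinite graph one asks whether the walk is recurrent, what shape its range takes, and how many walkers escape.
We answer all three questions on $\Z^d$ when the rotors are periodic in space, apart from finitely many exceptions:

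\begin{itemize}
\item Recurrence is decided by a test on one period (Theorem~\ref{thm-test}).
\item In the transient case every walker is eventually periodic (Theorem~\ref{thm-highway}), and the escape rate is maximal (Theorem~\ref{thm-escape}).
\item In the recurrent case the range is a polytope up to bounded error (Theorem~\ref{thm-shape}), and reversing the rotors reflects it (Theorem~\ref{thm-reversal}).
\end{itemize}

Fix $d\ge2$ and a multiple $D$ of $2d$.
An \emph{environment} assigns to each site $v\in\Z^d$ a \emph{stack} $(v^i)_{i\in\Z}$ of neighbors of $v$.
Each stack has period $D$ and lists every neighbor $D/2d$ times per period.
The usual rotor walk is the case $D=2d$.
We call the pair $(v,i)$ a \emph{card} and say that it \emph{points to} $v^i$.

A \emph{walker} starts at the origin, and its $i$-th departure from $v$ goes to $v^i$.
If it visits one site infinitely often, then it visits the neighbors of that site, and hence all sites, infinitely often.
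In that case the environment is \emph{recurrent}.
Otherwise the walker \emph{escapes}.
We then start a second walker at the origin, using the cards that the first one left, and so on.

An environment is \emph{periodic} if it is invariant under translation by $L\Z^d$ for some $L$.
It is \emph{nearly periodic} if it agrees outside a finite set with a periodic environment, called its \emph{background}.

For example, give every site of $\Z^2$ the stack
\[ \mathrm{N},\mathrm{E},\mathrm{S},\mathrm{W},\dots \ \mbox{(period 4)}. \]
The first three walkers take the steps
\[ \mathrm{N\,N\,N}\cdots, \qquad \mathrm{E\,N\,N\,N}\cdots, \qquad \mathrm{S\,N\,W\,N\,N\,N}\cdots \]
and escape. For a second example, take the \emph{checkerboard} environment
\begin{eqnarray*}
\mbox{even sites} & \rightarrow & \mathrm{E},\mathrm{N},\mathrm{W},\mathrm{S},\dots \ \mbox{(period 4)} \\
\mbox{odd sites} & \rightarrow & \mathrm{W},\mathrm{S},\mathrm{E},\mathrm{N},\dots \ \mbox{(period 4)}.
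\end{eqnarray*}
Here, for each $i$, the cards with index $i$ point at one another in pairs, and the walk turns out to be recurrent.

The following test separates the two examples.
Regard a periodic environment as a set of stacks on the torus $\Z^d/L\Z^d$, and discard the cards with $i\le0$.
The \emph{top card} at a site is its remaining card of least index.
A directed cycle of top cards is \emph{closed} if its steps sum to zero in $\Z^d$, and \emph{winding} otherwise.
To \emph{pop} a cycle is to remove its cards.
Pop closed cycles in any order, never removing a card of index greater than $D$, until no such move is left.
The test \emph{succeeds} if all $DL^d$ cards with $1\le i\le D$ have been removed.

\begin{thm} \label{thm-test}
A nearly periodic environment is recurrent if and only if the test succeeds for its background.
In particular, recurrence is decidable in time polynomial in $DL^d$.
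If the test fails, then every walker escapes.
\end{thm}

The next theorem is the lattice counterpart of the periodicity theorem of \cite{GLPZ}.

\begin{thm} \label{thm-highway}
In a nearly periodic environment that is not recurrent, the path $x_0,x_1,\dots$ of every walker is eventually periodic: there are $\tau\ge1$ and $\eta\in\Z^d\setminus\{0\}$ such that $x_{t+\tau}=x_t+\eta$ for all large $t$.
\end{thm}

Each departure from the origin is followed either by a return or by an escape.
Let $I(m)$ be the number of escapes among the first $m$ departures, and let $\alpha_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point.
For every initial configuration of the usual rotor walk, Schramm showed that $\limsup I(m)/m\le\alpha_d$ \cite{HP10}.
In dimension two the corresponding bound is $\limsup I(m)\log m/m\le\pi/2$ \cite{FGLP}.
In the periodic setting, a single escape already forces equality.

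\begin{thm} \label{thm-escape}
In a nearly periodic environment that is not recurrent,
\[ I(m)=\begin{cases}
\alpha_d\, m+O\big(m^{1/(d-1)}\big) & \mbox{if } d\ge3,\\[4pt]
\dfrac{\pi}{2}\,\dfrac{m}{\log m}\left(1+O\Big(\dfrac{\log\log m}{\log m}\Big)\right) & \mbox{if } d=2.
\end{cases} \]
\end{thm}

Thus for $d\ge3$ the escape rate of a nearly periodic environment is either $0$ or $\alpha_d$.
The test fails when all rotors point the same way, so the theorem applies to that case.

We turn to recurrent environments.
Let $u_t(x)$ be the number of departures from $x$ in the first $t$ steps.
For a polytope $K$ with $0$ in its interior, put $\|x\|_K=\min\{\lambda\ge0: x\in\lambda K\}$.

\begin{thm} \label{thm-shape}
For a recurrent nearly periodic environment there are a rational polytope $K$ with $0$ in its interior, depending only on the background, and a constant $C$, such that for all $t$ and $x$,
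\[ \big(u_t(0)-\|x\|_K-C\big)_+\ \le\ u_t(x)\ \le\ \big(u_t(0)-\|x\|_K+C\big)_+ . \]
\end{thm}

Summing over $x$ gives $t\sim\operatorname{vol}(K)\,u_t(0)^{d+1}/(d+1)$.
So the range has diameter of order $t^{1/(d+1)}$, and its size is asymptotic to a constant times $t^{d/(d+1)}$.

To \emph{reverse} an environment is to replace $v^i$ by $v^{1-i}$ for all $v$ and $i$.

\begin{thm} \label{thm-reversal}
A nearly periodic environment is recurrent if and only if its reversal is.
In that case, reversal replaces the polytope $K$ by $-K$.
\end{thm}

In particular, palindromic stacks give a centrally symmetric polytope.
Finally, recurrence survives infinitely many changes, provided that they are sparse.

\begin{thm} \label{thm-noise}
For every recurrent periodic environment there is $\varepsilon>0$ with the following property.
Mark each site independently with probability $\varepsilon$.
Then almost surely, every environment obtained by changing the stacks at marked sites is recurrent.
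\end{thm}

The checkerboard example extends to $\Z^d$.
Give the even sites the stack $e_1,\dots,e_d,-e_1,\dots,-e_d$, and give the odd sites the opposite steps, which is the same cyclic order started halfway through.
The test succeeds by popping cycles of length two.
So in every dimension there is a recurrent rotor walk whose initial rotors are independent, with every direction having positive probability at every site.

These results do not decide whether the walk with independent \emph{uniform} rotors on $\Z^3$ is transient, as predicted in \cite{PDDK96}.
That remains a central open problem of the subject.

The proofs follow the two outcomes of the test.
If it fails, then further popping turns the top cards into a forest whose trees are thin tubes.
A walker that enters an untouched tree follows it to infinity, so $n$ walkers stay in $n+O(1)$ tubes.
Theorems~\ref{thm-highway} and~\ref{thm-escape} both come from this confinement (\textsection\ref{sec-forest}).
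If the test succeeds, then the cards fall into cycles that repeat in space and along the stacks.
The cards used by the walker are then described by reachability in a periodic graph on $\Z^{d+1}$, which yields the polytope (\textsection\ref{sec-cycles}).

\subsection*{Related Work}
Holroyd and Propp \cite{HP10} asked for the growth of $I(m)$ when all rotors of $\Z^2$ point the same way.
Florescu, Ganguly, Levine and Peres \cite{FGLP} found its order for such rotors, namely $m/\log m$ for $d=2$ and $m$ for $d\ge3$, and asked whether Schramm's bound is attained.
He \cite{He14} attained the upper bounds with a specially chosen configuration.
Chan \cite{Cha19,Cha20} attained Schramm's bound using the wired spanning forest, and showed that some configuration attains it on every transient graph.
Our comparison with random walk in \textsection\ref{subsec-escape} is a version of the method of \cite{HP10}, and the idea of counting columns of aligned rotors goes back to \cite{FGLP}.

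Angel and Holroyd \cite{AH12} constructed recurrent configurations on $\Z^d$ and proved that recurrence is unaffected by changing finitely many rotors.
Florescu, Levine and Peres \cite{FLP16} proved that the range always has size at least of order $t^{d/(d+1)}$.
Bou-Rabee and Peres \cite{BP26} proved that on $\Z^2$, with clockwise rotors chosen independently and uniformly, the size of the range is asymptotic to a constant times $t^{2/3}$.

Theorems~\ref{thm-test} and~\ref{thm-highway} contrast with what is known for two closely related models.
Cairns \cite{Cai18} showed that halting is undecidable for nearly periodic sandpiles on $\Z^3$.
For Langton's ant, the statement that every finite initial pattern leads to an eventually periodic ``highway'' is a well-known conjecture; see \cite{GMG02}.

Cycle popping is due to Wilson \cite{Wil96}, and was applied to rotors in \cite{FL13,GLPZ}.
We also use crossing sequences \cite{Hen65} and the description of the large-scale shape of a periodic graph by its cycles \cite{KS06,Fri13}.
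We prove the forms that we need.

\section{Odometers, least action and cycle popping} \label{sec-prelim}

This section sets up the tools that are common to the two cases.

\subsection{Odometers} \label{subsec-odometer}

A function $u:\Z^d\to\N$ \emph{counts} the cards $(v,i)$ with $1\le i\le u(v)$.
Let $N_u(v,w)$ be the number of these cards at $v$ that point to $w$, and let
\[ \inn_u(w)=\sum_v N_u(v,w). \]
For neighbors $v$ and $w$ we have
\begin{equation} \label{e.round}
\left|N_u(v,w)-\frac{u(v)}{2d}\right|\le D,
\end{equation}
and the left side vanishes when $D$ divides $u(v)$.
We call $u$ a \emph{circulation} if $\inn_u=u$.
Every constant multiple of $D$ is a circulation, in any environment.

The \emph{odometer} of a sequence of walkers is the number of departures from each site.
If $n$ walkers have escaped, then their odometer satisfies
\begin{equation} \label{e.conserve}
u=\inn_u+n\one_{\{0\}} .
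\end{equation}
If a single walker is stopped at the origin, then its odometer is a circulation.

The next lemma is the least action principle \cite{FL13,BL16}, with a boundary set $B$.

\begin{lemma} \label{prop-least}
Let $u$ be the odometer of $n$ walkers, of which the first $n-1$ have escaped and the last has run for a finite or infinite time.
Let $B\subset\Z^d$ and $b:\Z^d\to\N$, where $N_b$ is computed in any environment that agrees with that of the walkers outside $B$.
Suppose that
\begin{enumerate}
\item[\rm (a)] $N_u(v,w)\le N_b(v,w)$ for all $v\in B$ and all $w$;
\item[\rm (b)] $\inn_b(v)+n\one_{\{0\}}(v)\le b(v)$ for all $v\notin B$.
\end{enumerate}
Then $u\le b$ outside $B$.
\end{lemma}

\begin{proof}
The steps of the walkers are well ordered.
If the conclusion fails, consider the first step at which some $v\notin B$ has its departure number $b(v)+1$.
Before this step, each edge $(w,v)$ has been used at most $N_b(w,v)$ times.
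This holds by (a) if $w\in B$, and by the choice of the step if $w\notin B$.
By (b), the site $v$ has been visited at most $b(v)$ times, counting starts at the origin.
So it cannot have $b(v)+1$ departures.
\end{proof}

\begin{lemma} \label{prop-bounds} ~
\begin{enumerate}
\item[\rm (a)] If $u$ is as in Lemma~\ref{prop-least} and $u(0)<\infty$, then $u\le D\lceil u(0)/D\rceil$ everywhere.
\item[\rm (b)] For each finite set $B$ there is a constant $C_B$ such that, in any environment, the odometer of one walker after finitely many steps satisfies $|u(v)-u(0)|\le C_B$ for all $v\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=D\lceil u(0)/D\rceil$.
Part (a) is Lemma~\ref{prop-least} with $B=\{0\}$ and $b\equiv M$.

For (b), note that by (a) every edge is used at most $M/2d$ times.
Suppose that $u(v)\ge M-a$.
Then $\inn_u(v)\ge M-a-1$, so each neighbor $w$ has $N_u(w,v)\ge M/2d-a-1$.
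By \eqref{e.round},
\[ u(w)\ge M-2d(a+1+D). \]
Start from $v=0$ and $a=D$, and iterate along a path to each site of $B$.
\end{proof}

\subsection{Cycle popping on the torus} \label{subsec-pop}

A closed cycle on the torus lifts to a family of disjoint cycles in $\Z^d$, each with at most $L^d$ sites.
After any number of pops, let $p(v)$ be the number of cards removed at $v$.
We view $p$ as a periodic function on $\Z^d$.
It is a circulation, since each cycle has one card at each of its sites and one card pointing to each of them.

\begin{lemma} \label{prop-stop}
Suppose that some run of the test fails.
Then there is a finite sequence of closed cycles $C_1,\dots,C_m$ on the torus that can be popped in order, with no restriction on indices, after which no closed cycle remains.
\end{lemma}

\begin{proof}
Let $p$ count the cards removed by the failed run.
Both $p$ and the constant $D$ are circulations.
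So among the cards $(v,i)$ with $p(v)<i\le D$, the number at any site equals the number pointing to it.
It follows that if $p(v)<D$, then the top card at $v$ points to a site $w$ with $p(w)<D$.
The nonempty set $\{p<D\}$ therefore contains a cycle of top cards.
This cycle is winding, since the test has stopped.

Now go on popping closed cycles without restriction.
A site lies on at most one cycle of top cards, so the cards of the winding cycle are never removed.
If the popping went on forever, then $p(v)$ would tend to infinity at some site $v$.
Since $p$ is a circulation, the same would hold at the neighbors of $v$, and hence at every site.
This is impossible on the winding cycle.
\end{proof}

\section{Forests and escape} \label{sec-forest}

Throughout this section the environment agrees with its background outside a finite set $S$, and some run of the test fails.
Constants may depend on the environment.

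\subsection{Confinement to tubes} \label{subsec-tubes}

A \emph{tube} of radius $R$ is the set of sites within distance $R$ of a line whose direction is a nonzero lattice vector.

Pop the cycles $C_1,\dots,C_m$ of Lemma~\ref{prop-stop} in the background, and let $p$ count their cards.
Let $F(v)=v^{p(v)+1}$ be the site to which the top card at $v$ then points.
The map $F$ commutes with translation by $L\Z^d$, and all its cycles on the torus are winding.
So $F$ has no cycles in $\Z^d$, and the edges $\{v,F(v)\}$ form a forest.

The lift of a winding cycle is a disjoint union of bi-infinite paths, each invariant under a nonzero lattice translation.
Every site reaches one such path within $L^d$ applications of $F$.
Two of these paths never merge, because $F$ is a bijection on their union.
Hence each tree of the forest lies in a tube of radius $2L^d$.
Since $d\ge2$, there are infinitely many trees.

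\begin{lemma} \label{prop-confine}
Every walker escapes.
There are constants $R$ and $C_0$ such that, for every $n$, the sites visited by the first $n$ walkers lie in a union of $n+C_0$ tubes of radius $R$.
\end{lemma}

\begin{proof}
Say that the lifts of $C_j$ have \emph{stage} $j$.
Call a family of lifted cycles \emph{full} if, whenever it contains a cycle, it contains all cycles of earlier stage that share a site with it.
The cards of a full family form an initial segment of each stack, so they are counted by a circulation.
The smallest full family containing a given cycle lies within distance $mL^d$ of any site of that cycle.

Let $\mathcal{C}_0$ be the union of all full families that avoid $S$, and let $p_0$ count its cards.
Then $p_0$ vanishes on $S$, so it is a circulation in the given environment as well as in the background.
Moreover, $p_0=p$ outside a finite set $S'\supset S$.
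Let $C_0$ be the number of trees that meet $S'\cup\{0\}$.

We first run walkers in the \emph{reduced} environment, obtained from the given one by removing the cards counted by $p_0$.
Its top cards agree with $F$ outside $S'$.
When a walker starts, call a tree \emph{untouched} if it misses $S'\cup\{0\}$ and no earlier walker has visited it.
A walker that enters an untouched tree follows $F$ from then on, and escapes inside that tree.
Thus each walker visits at most one untouched tree.
An untouched tree is always left, and a walker that did not escape would visit all sites, including those of that tree.
So every walker escapes, and the odometer $u'$ of the first $n$ walkers is supported on at most $n+C_0$ trees.

Let $\mathcal{C}_1$ be the smallest full family containing all cycles of $\mathcal{C}_0$ that meet the support of $u'$, and let $p_1$ count its cards.
Then $p_1=p_0$ on the support of $u'$.
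So in the given environment, $b=p_1+u'$ counts exactly the cards of $\mathcal{C}_1$ together with those used by the $n$ walkers above.
By \eqref{e.conserve} we get $b=\inn_b+n\one_{\{0\}}$.

Now apply Lemma~\ref{prop-least} with $B=\emptyset$.
By induction on $n$, the first $n$ walkers in the given environment escape, and their odometer is at most $b$.
The support of $b$ lies within distance $mL^d$ of the support of $u'$, so we may take $R=(m+2)L^d$.
\end{proof}

\subsection{Proof of the periodicity theorem} \label{subsec-highway}

\begin{proof}[Proof of Theorem~\ref{thm-highway}, assuming that the test fails]
We use induction on the number $n$ of the walker.
Let $x_0,x_1,\dots$ be the path of walker $n$.
It tends to infinity inside finitely many tubes.
By Lemma~\ref{prop-bounds}(a), it visits each site a bounded number of times.

Far from the origin, ends of tubes that head in different directions are far apart.
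So there are a nonzero $\xi\in L\Z^d$, a radius $R'$ and a time $t_0$ after which the path stays in the half-cylinder
\[ H=\{x\in\Z^d : x\cdot\xi\ge0,\ \operatorname{dist}(x,\R\xi)\le R'\}. \]

Each earlier walker is eventually periodic.
Its odometer is therefore a finitely supported function plus $\sum_{j\ge0}f(\cdot-j\eta')$, where $f$ is finitely supported and $\eta'\ne0$.
If $\eta'$ is a positive multiple of $\xi$, then this odometer is invariant under $\eta'$ far out in $H$.
Otherwise it vanishes far out in $H$.

Replace $\xi$ by a common multiple of $\xi$ and the vectors $\eta'$ of the first kind, and put $H_k=H+k\xi$.
For all large $k$, two things hold.
First, the stacks on $H_k$, as they stand when walker $n$ starts, are invariant under translation by $\xi$.
Second, walker $n$ does not visit $H_k$ up to time $t_0$.

For such $k$, list in order the sites at which walker $n$ enters $H_k$ from outside, and translate the list by $-k\xi$.
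Every entry comes from $H\setminus H_k$.
So the sites in the translated list belong to a fixed finite set, and the list has bounded length.
Hence two indices $k<k'$ have the same translated list.
Put $\eta=(k'-k)\xi$.

The list of entry sites and the initial stacks on $H_k$ determine all the successive excursions of the walker in $H_k$.
Therefore its excursions in $H_{k'}$ are the translates by $\eta$ of its excursions in $H_k$.
In each case the last excursion is infinite.
Let it begin at time $a$ for $H_k$ and at time $a'$ for $H_{k'}$.
Then
\[ x_{a'+t}=x_{a+t}+\eta \qquad\mbox{for all } t\ge0 . \]
We have $a'\ge a$ because $H_{k'}\subset H_k$, and $a'\ne a$ because $\eta\ne0$.
So we may take $\tau=a'-a$.
\end{proof}

\subsection{Random walk and tubes} \label{subsec-heat}

Let $h_s(x)$ be the probability that continuous-time simple random walk on $\Z^d$, started at $0$ with total jump rate one, is at $x$ at time $s$.
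For a function $g$ write $|\nabla g|(v)=\sum_{w\sim v}|g(v)-g(w)|$.

\begin{lemma} \label{prop-heat}
There is a constant $C$ such that, if $Z$ is a union of $n+C_0$ tubes of radius $R$ with $n\ge1$, then for all $s>0$,
\[ \sum_{v\in Z}h_s(v)\le Cn\,s^{-(d-1)/2}, \qquad
\sum_{v\in Z}|\nabla h_s|(v)\le C\min\big(s^{-1/2},\ n\,s^{-d/2}\big). \]
\end{lemma}

\begin{proof}
We have $h_s(x)=\prod_j k(x_j)$, where
\[ k(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-(s/d)(1-\cos\theta)}\,e^{iy\theta}\,d\theta \]
is the one-dimensional kernel.
Put $k'(y)=k(y+1)-k(y)$.
The integral gives $\|k\|_\infty\le Cs^{-1/2}$ and $\|k'\|_\infty\le Cs^{-1}$.
Since $k$ is a symmetric unimodal probability distribution, $\|k\|_1=1$ and $\|k'\|_1=2k(0)\le Cs^{-1/2}$.
The last estimate shows that the sum of $|\nabla h_s|$ over all of $\Z^d$ is at most $Cs^{-1/2}$.

For a single tube, let $l$ be a coordinate in which its direction has the largest absolute value.
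Each hyperplane $\{x_l=c\}$ contains a bounded number of sites of the tube.
So for any functions $f_1,\dots,f_d$ on $\Z$,
\[ \sum_{x\in\mathrm{tube}}\ \prod_j|f_j(x_j)|\ \le\ C\,\|f_l\|_1\prod_{j\ne l}\|f_j\|_\infty . \]
If every $f_j$ is $k$, the right side is at most $Cs^{-(d-1)/2}$.
If one of them is replaced by a translate of $k'$, it is at most $Cs^{-d/2}$.
Now sum over the tubes.
\end{proof}

\subsection{Proof of the escape theorem} \label{subsec-escape}

\begin{proof}[Proof of Theorem~\ref{thm-escape}, assuming that the test fails]
Let $u$ be the odometer of the first $n$ walkers, and put $V_n=u(0)$.
The $n$-th escape follows departure number $V_n$ from the origin.
By Lemma~\ref{prop-bounds}(a) we have $u\le V_n+D$.
By Lemma~\ref{prop-confine}, the function $u$ is supported on a set $Z$ as in Lemma~\ref{prop-heat}.

Fix $T>0$ and let $g=\int_0^T h_s\,ds$.
If $Pg(v)$ denotes the average of $g$ over the neighbors of $v$, then $g-Pg=\one_{\{0\}}-h_T$.
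Multiply \eqref{e.conserve} by $g$ and sum.
Since $u$ is bounded and $g$ is summable, we obtain
\begin{align*}
n\,g(0)&=\sum_v\sum_{w\sim v}N_u(v,w)\big(g(v)-g(w)\big)\\
&=\sum_v u(v)\,(g-Pg)(v)\\
&\qquad+\sum_{v\in Z}\sum_{w\sim v}\Big(N_u(v,w)-\frac{u(v)}{2d}\Big)\big(g(v)-g(w)\big).
\end{align*}
The first sum on the right is $V_n-\sum_v u(v)h_T(v)$.
So \eqref{e.round} and Lemma~\ref{prop-heat} give
\begin{equation} \label{e.main}
|V_n-n\,g(0)|\ \le\ \frac{Cn(V_n+D)}{T^{(d-1)/2}}+C\int_0^T\min\big(s^{-1/2},\ n\,s^{-d/2}\big)\,ds .
\end{equation}

For $d\ge3$, let $T\to\infty$.
Then $g(0)$ tends to the expected number of visits of simple random walk to its starting point, which is $1/\alpha_d$.
The first term on the right of \eqref{e.main} tends to zero.
Splitting the integral at $s=n^{2/(d-1)}$, we get
\[ V_n=\frac{n}{\alpha_d}+O\big(n^{1/(d-1)}\big). \]

For $d=2$, take $T=(n\log n)^2$.
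The integral formula for $k$ gives $h_s(0)=1/(\pi s)+O(s^{-2})$ as $s\to\infty$, so
\[ g(0)=\frac2\pi\log n+O(\log\log n). \]
Splitting the integral at $s=n^2$ shows that the right side of \eqref{e.main} is at most $C(V_n+D)/\log n+Cn\log\log n$.
It follows first that $V_n=O(n\log n)$, and then that
\[ V_n=\frac2\pi\, n\log n+O(n\log\log n). \]

In both cases the theorem follows from $V_{I(m)}\le m<V_{I(m)+1}$.
\end{proof}

\section{Cycles and time reversal} \label{sec-cycles}

In this section we assume that some run of the test succeeds, popping the closed cycles $C_1,\dots,C_m$ in this order.
Cards and circulations refer to the background unless we say otherwise.

\subsection{The graph of cards} \label{subsec-cards}

Lift the cycles $C_j$ to $\Z^d$, and shift their indices by all multiples of $D$.
This partitions the set $\Z^d\times\Z$ of all cards into finite cycles, which we call \emph{basic}.
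The partition is invariant under the lattice $\Lambda=L\Z^d\times D\Z$.

The \emph{layer} of the card $(v,i)$ is $\lceil i/D\rceil$.
Each basic cycle lies in one layer.
We give a copy of $C_j$ in layer $\ell$, and each of its cards, the \emph{stage} $(\ell-1)m+j$.
Along each stack the stage increases strictly with the index, and a card has positive stage exactly when it has positive index.

\begin{lemma} \label{prop-union}
The cards counted by any circulation form a union of basic cycles.
\end{lemma}

\begin{proof}
Let $A$ be this set of cards.
We show by induction on $s\ge1$ that every basic cycle of stage $s$ that meets $A$ is contained in $A$.

By the inductive hypothesis, the cards of $A$ of stage less than $s$ form a union of cycles.
So among the other cards of $A$, the number at any site equals the number pointing to it.
Suppose that a basic cycle of stage $s$ has a card in $A$, and that this card points to $w$.
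Then $A$ has a card at $w$ of stage at least $s$.
Since $A$ is an initial segment of the stack at $w$, it contains the card of stage $s$ at $w$.
That is the next card of the cycle.
Going around the cycle completes the induction.
\end{proof}

Let $\mathcal{G}$ be the directed graph on all cards with two arcs out of each card $(v,i)$.
A \emph{vertical} arc leads to $(v,i-1)$, and the other arc leads to the next card of its basic cycle.
No arc raises the layer, and every vertical arc lowers the stage.
Hence only finitely many cards in any one layer can be reached from a given card.

Among any $D$ consecutive cards at $v$, there is one pointing to each neighbor $w$.
The next card of its cycle lies at $w$, in the same layer.
So $(w,i-2D)$ can be reached from $(v,i)$.
Iterating, we find that
\begin{equation} \label{e.reach}
(x,i')\mbox{ can be reached from }(v,i)\mbox{ whenever }i'\le i-2D|x-v|_1 .
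\end{equation}

For $i\ge0$, let $q_i(x)$ be the largest $i'\ge1$ such that $(x,i')$ can be reached from $(0,i)$, with $q_i(x)=0$ if there is none.
The cards counted by $q_i$ form a finite union of basic cycles, so $q_i$ is a finitely supported circulation.
By Lemma~\ref{prop-union},
\begin{equation} \label{e.minimal}
\mbox{every circulation $a$ with $a(0)\ge i$ satisfies $a\ge q_i$.}
\end{equation}

\subsection{The polytope} \label{subsec-polytope}

The quotient $\mathcal{G}/\Lambda$ is a finite directed graph, and it is strongly connected by \eqref{e.reach}.
A closed walk in the quotient lifts to a path in $\mathcal{G}$ with some displacement $(z,-a)\in\Lambda$.
Here $a\ge0$, because arcs do not raise the layer.
If $a=0$ then $z=0$, since otherwise repeating the walk would reach infinitely many cards in one layer.

Let $(z_k,-a_k)$ be the displacements of those simple cycles of $\mathcal{G}/\Lambda$ for which $a_k>0$.
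Define
\[ K=\mbox{the convex hull of the points } z_k/a_k . \]
This is a rational polytope.
Every closed walk decomposes into simple cycles, so $z/a\in K$ for every closed walk with $a>0$.
By \eqref{e.reach} the points $\pm e_j/(2D)$ belong to $K$, so $0$ is an interior point.

\begin{lemma} \label{prop-cone}
There is a constant $C$ such that for all $i\ge0$ and all $x$,
\[ (i-\|x\|_K-C)_+\ \le\ q_i(x)\ \le\ (i-\|x\|_K+C)_+ . \]
\end{lemma}

\begin{proof}
Consider a path from $(0,i)$ to $(x,i')$.
Its projection to the quotient decomposes into simple cycles and a path of bounded length.
The function $\|\cdot\|_K$ is subadditive, and $\|z_k\|_K\le a_k$.
Hence $\|x\|_K\le i-i'+C$, which gives the upper bound.

For the lower bound, write $x=\sum_k\lambda_k z_k$ with $\lambda_k\ge0$ and $\sum_k\lambda_k a_k=\|x\|_K$.
Take a closed walk of bounded length in the quotient that starts at the class of $(0,i)$ and visits every vertex.
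Insert into it $\lfloor\lambda_k\rfloor$ copies of the $k$-th simple cycle, for each $k$.
Its lift from $(0,i)$ ends within bounded distance of the point $(x,i-\|x\|_K)$.
By \eqref{e.reach}, every card $(x,i')$ with $i'\le i-\|x\|_K-C$ can be reached from there.
\end{proof}

\subsection{Proof of the shape theorem} \label{subsec-shape}

\begin{lemma} \label{prop-sandwich}
Suppose that the environment agrees with the background outside a finite set $S$.
Then it is recurrent, and its odometer $u_t$ satisfies the inequalities of Theorem~\ref{thm-shape}.
\end{lemma}

\begin{proof}
Let $B=S\cup\{0\}$ and $i=u_t(0)$.
By \eqref{e.round}, condition (a) of Lemma~\ref{prop-least} holds whenever $b\ge u+4dD$ on $B$, whatever the stacks on $B$ may be.

By Lemma~\ref{prop-bounds}(b) and \eqref{e.reach}, there is a constant $C_1$ such that
\[ q_{i+C_1}\ge u_t+4dD \quad\mbox{on } B. \]
Lemma~\ref{prop-least} then gives $u_t\le q_{i+C_1}$ everywhere, and the upper bound follows from Lemma~\ref{prop-cone}.
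In particular, $t=\sum_x u_t(x)$ is bounded in terms of $u_t(0)$.
So $u_t(0)\to\infty$, and the environment is recurrent.
The case $S=\emptyset$ shows that the background is recurrent too.

For the lower bound, we may assume that $i$ exceeds a large constant $C_2$.
Stop the walker just before its $i$-th departure from the origin.
Its odometer $b$ is then a circulation in the given environment, with $b(0)=i-1$ and $b\le u_t$.

Next run a walker in the background, and stop it when it is back at the origin after $i-C_2$ departures from there.
Its odometer $a$ is a circulation in the background.
By Lemma~\ref{prop-bounds}(b), we can choose $C_2$ so that $b\ge a+4dD$ on $B$.
Lemma~\ref{prop-least}, applied to this second walker, gives $a\le b$.
By \eqref{e.minimal},
\[ u_t\ \ge\ b\ \ge\ a\ \ge\ q_{i-C_2}. \]
The lower bound now follows from Lemma~\ref{prop-cone}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-test}--\ref{thm-shape}]
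If a run of the test fails, then every walker escapes, by Lemma~\ref{prop-confine}.
If a run succeeds, then the environment is recurrent, by Lemma~\ref{prop-sandwich}.
So the outcome does not depend on the run, and it decides recurrence.
A run consists of at most $DL^d$ pops, each of which can be found in polynomial time.
This proves Theorem~\ref{thm-test}.

Theorems~\ref{thm-highway} and~\ref{thm-escape} now follow from \textsection\ref{subsec-highway} and \textsection\ref{subsec-escape}, and Theorem~\ref{thm-shape} follows from Lemma~\ref{prop-sandwich}.
The inequalities of Theorem~\ref{thm-shape} determine $K$, so $K$ does not depend on the run either.
\end{proof}

\subsection{Proof of the reversal theorem} \label{subsec-reversal}

The argument is the stack flipping of \cite{GLPZ}, applied to a whole layer at once.

\begin{proof}[Proof of Theorem~\ref{thm-reversal}]
The cards with indices $1,\dots,D$ in a reversed stack point to $v^D,\dots,v^1$.
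So if $C_1,\dots,C_m$ is a successful run of the test for a background, then $C_m,\dots,C_1$ is a successful run for its reversal.
Since reversal is an involution, the first assertion follows from Theorem~\ref{thm-test}.

Let $\mathcal{G}'$ and $K'$ be the graph and the polytope built from the reversed run.
The map $\Phi(v,i)=(v,1-i)$ sends basic cycles to basic cycles.
It sends each vertical arc of $\mathcal{G}$ to a vertical arc of $\mathcal{G}'$ traversed backward.
Any card of a basic cycle can be reached from any other.
Hence a path from $c$ to $c'$ in $\mathcal{G}$ gives a path from $\Phi(c')$ to $\Phi(c)$ in $\mathcal{G}'$.

If the first path has displacement $(z_k,-a_k)$, then the second has displacement $(-z_k,-a_k)$.
So $-z_k/a_k\in K'$ for every $k$, that is, $-K\subset K'$.
The opposite inclusion follows by symmetry.
\end{proof}

\subsection{Proof of the stability theorem} \label{subsec-noise}

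\begin{proof}[Proof of Theorem~\ref{thm-noise}]
By Theorem~\ref{thm-test} the test succeeds, so the graph $\mathcal{G}$ is defined.
A path of $\mathcal{G}$ that stays in one layer meets at most $m$ basic cycles.
It therefore moves a distance at most $R=mL^d$ in $\Z^d$.

Join two marked sites when their distance is at most $R$, and choose $\varepsilon<(2R+1)^{-d}$.
The expected number of self-avoiding paths of $r$ joined marked sites from a given site tends to zero as $r\to\infty$.
So almost surely all clusters of marked sites are finite.
Assume that this is so, and change the stacks at marked sites in any way.

For each marked site $v$, add to $\mathcal{G}$ an arc from every card $(v,i)$ to the last card $(v,D\lceil i/D\rceil)$ of its layer.
No new arc raises the layer.
Along a path inside one layer, consecutive new arcs occur at sites within distance $R$ of each other, so they all occur in one cluster.
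It is therefore still true that only finitely many cards in any one layer can be reached from a given card.

Fix $j\ge1$, and let $q$ count the cards of positive index that can now be reached from $(0,Dj)$.
Then $q$ is a finitely supported circulation in the background, with $q(0)=Dj$.
Its value at each marked site is a multiple of $D$, so $q$ is also a circulation in the changed environment.

By Lemma~\ref{prop-least} with $B=\{0\}$, the odometer in the changed environment satisfies $u_t\le q$ as long as $u_t(0)\le Dj$.
This can last for only finitely many steps.
Since $j$ is arbitrary, the changed environment is recurrent.
\end{proof}

\end{document}
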